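\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Busse balloon of the dispersive Nikolaevskiy equation near onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nikolaevskiy equation couples a short-wave instability to a neutral large-scale mode. Formal asymptotics and computation have suggested that dispersion stabilizes its traveling waves in a symmetric, Eckhaus-like band of wavenumbers. Here the secondary stability problem near onset is solved rigorously, uniformly for bounded dispersion coefficients, except near the Benjamin--Feir curve. The stable band is one-sided: for control parameter $r\to0$ it is $1+Kr<k<1+\frac12q_*\sqrt r$ to leading order, with explicit $K$ and $q_*$. Half of the predicted band is therefore unstable. We also prove that stable waves require $r<v^2/225$, where $v$ is the group velocity, and that near the line $v=0$ the stability region has a flat top, at an explicit height proportional to $|v|^3$.
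\end{abstract}

\maketitle

\section{Introduction}

The model that Nikolaevskiy~\cite{Nik} proposed in 1989 for seismic waves can be written
\begin{equation}
u_t=-\partial_x^2\left[r-(1+\partial_x^2)^2\right]u-uu_x+\alpha u_{xxx}+\beta u_{xxxxx},
\label{eq:nik}
\end{equation}
with control parameter $r$ and dispersion coefficients $\alpha$ and $\beta$. At $r=0$ the zero solution loses stability to waves with wavenumber $k$ near $1$. Galilean symmetry keeps the mode $k=0$ neutral.

Without dispersion, formal analysis finds every periodic pattern unstable at onset~\cite{TV}, and simulations show chaos~\cite{TT,MC}. Rigorous work has concentrated on this case. Zimmermann~\cite{Zim} justified the amplitude equations of~\cite{MC}, and Konev, Vyazanitsyn and Knyazev~\cite{KVK} gave a computer-assisted proof of instability for $0.9\le k\le1.1$ and $0.25\le r\le4$.

Malomed~\cite{Mal} and Kudryashov and Migita~\cite{KM} found that dispersion can stabilize the waves. The fullest study is that of Simbawa, Matthews and Cox~\cite{SMC}. From a nonlocal Ginzburg--Landau equation, supported by computation, they concluded that the stable waves, if there are any, fill a symmetric band $|k-1|<\frac12q_c\sqrt r$ down to $r=0$. They also derived a cubic dispersion relation for $\alpha,\beta=O(r^{1/2})$. Their analysis is formal, and it does not cover small group velocity $v=3\alpha-5\beta$ when $\beta$ is of order one.

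Formal studies of other systems have shown that a large-scale mode can alter the Eckhaus band~\cite{RR,BC,RoR}. Wheeler and Zumbrun~\cite{WZ} have developed a rigorous theory of generic convective Turing bifurcations with conservation laws. Their condition on the mean mode is a strict inequality involving the real part of a coupling coefficient. For \eqref{eq:nik} that real part vanishes by Galilean symmetry, so their criterion does not decide the problem. Their scaling also requires $v\ne0$.

The purpose of this paper is to determine the stability region (the Busse balloon) of \eqref{eq:nik} for small $r$, with proofs. We show that the symmetric band is incorrect. The left edge lies at $k-1=O(r)$, because of an instability on the length scale $r^{-3/4}$ that the Ginzburg--Landau equation cannot see. The right edge can also lie inside the predicted one. We find a new scaling near $v=0$, justify the weak-dispersion relation of~\cite{SMC}, and prove that stable waves occur in no other scaling.

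Section~\ref{sec:eq} introduces the waves, and Sec.~\ref{sec:exact} reduces their stability problem exactly to a cubic. Strong, intermediate and weak dispersion are treated in Secs.~\ref{sec:strong}, \ref{sec:int} and~\ref{sec:weak}, and conclusions are drawn in Sec.~\ref{sec:conc}.

\section{The Nikolaevskiy equation with dispersion}\label{sec:eq}

We use the parameters $v,a,b,d$ of~\cite{SMC}, together with three others:
\begin{gather*}
v=3\alpha-5\beta,\qquad a=\frac{3\alpha-10\beta}{4},\qquad b=\frac{5\beta-\alpha}{6},\qquad d=\frac{\Gamma}{v},\\
\Gamma=36(1+b^2),\qquad \nu=1+a(b+d),\qquad h=|a|+|v|.
\end{gather*}
Thus $h$ measures the size of $(\alpha,\beta)$, and $\nu=0$ is the Benjamin--Feir curve. By Galilean symmetry we may consider waves of zero mean. The symmetry $(x,u,\alpha,\beta)\mapsto-(x,u,\alpha,\beta)$ allows us to assume $v\ge0$ in the derivations.

The mode $\rme^{\rmi kx}$ has linear growth rate $-\rmi km(k)$, where
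\[
m(k)=\alpha k^2-\beta k^4+\rmi k\left[r-(1-k^2)^2\right].
\]
Put $\kappa=k-1$ and $\rho=r-(1-k^2)^2$. We seek waves $u=f(\theta)=\sum f_n\rme^{\rmi n\theta}$, with $\theta=k(x-ct)$, $f_0=0$ and $f_{\pm1}=\ep$ real. They satisfy
\begin{equation}
(m(nk)-c)f_n+\tfrac12(f^2)_n=0\qquad(n\ne0).
\label{eq:prof}
\end{equation}
For $|n|\ge2$, $|\Im m(nk)|$ is bounded below by a multiple of $|n|^5$, so the implicit function theorem gives these $f_n$ analytically. The equation for $n=1$, divided by $\ep$, is even in $\ep$ and reads
\[
m(k)-c=\frac{\ep^2}{2(m(2k)-c)}+O(\ep^4).
\]
Its real and imaginary parts determine $c$ and $\ep^2$ as analytic functions of $(\kappa,\rho,\alpha,\beta)$. At $\rho=0$,
\[
m(2k)-c=\Delta\equiv3k^2\left[\alpha-5\beta k^2-2\rmi k(5k^2-2)\right],
\]
and hence
\begin{equation}
\ep^2=\Gamma_k\rho+O(\rho^2),\qquad
\Gamma_k=\frac{3k^2\left[(\alpha-5\beta k^2)^2+4k^2(5k^2-2)^2\right]}{5k^2-2}.
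\label{eq:amp}
\end{equation}
For small $r$ there is thus one small wave for each $k$ with $\rho>0$. These are the waves that we study. Note that $\Gamma_1=\Gamma$ and
\begin{equation}
\gamma\equiv\partial_k\ln\Gamma_k\big|_{k=1}=-\frac43+\frac{312+120b\beta}{\Gamma}.
\label{eq:gamma}
\end{equation}

Consider disturbances $\rme^{\sigma t+\rmi Lx}\sum\phi_n\rme^{\rmi n\theta}$, with $|L|\le k/2$. A wave is \emph{unstable} if some eigenvalue has $\Re\sigma>0$, and \emph{weakly stable} otherwise. It is \emph{stable} if $\Re\sigma\le-c_0L^2$ for some $c_0>0$, and the only neutral eigenvalue at $L=0$ is $\sigma=0$, with algebraic multiplicity two.

In a periodic domain containing any whole number of wavelengths, a stable wave has only the simple translation eigenvalue on the imaginary axis, once the mean is fixed. It is then also nonlinearly stable: solutions of zero mean that start close to it in $H^1$ converge exponentially to a translate~\cite[Sec.~5.1]{Hen}.

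All limits below refer to an arbitrary sequence of waves with $r\to0$ and $(\alpha,\beta)$ bounded, and conclusions hold for all but finitely many members. This makes the results uniform in the parameters. We pass to subsequences freely. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$.

\section{Secondary stability of traveling waves: the exact dispersion relation}\label{sec:exact}

\subsection{Reduction to a cubic}

We begin with a Lyapunov--Schmidt reduction, as in~\cite{Mie}. Write
\[
k_n=nk+L,\qquad \ell=\rmi L,\qquad \sigma=-\rmi\omega,\qquad \omega=Ls,
\]
so that $\Re\sigma=L\Im s$. The eigenvalue problem is
\begin{equation}
k_n\left[D_n\phi_n+(f\phi)_n\right]=0,\qquad D_n=m(k_n)-\frac{nkc+\omega}{k_n}.
\label{eq:bloch}
\end{equation}
At onset it is diagonal, with $\Re\sigma=-k_n^2(1-k_n^2)^2$, and the term in $f$ is a small, relatively bounded perturbation. So for a fixed small $L_0$ and small $r$, the spectrum lies strictly in the left half-plane, except for three eigenvalues near zero when $|L|\le L_0$. By complex conjugation we need consider only $L\ge0$.

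For small complex $\omega$ and $L$ we have $|D_n|\gtrsim|n|^5$ when $|n|\ge2$, and these modes can be eliminated analytically. Define
\begin{gather*}
s_0=m(L),\qquad s_\pm=\frac{(L\pm k)m(L\pm k)\mp km(\pm k)}{L},\\
T=s-s_0,\qquad W=s-\tfrac12(s_++s_-),\qquad Z=\tfrac{\rmi}{2}(s_+-s_-),
\end{gather*}
so that $s-s_\pm=W\pm\rmi Z$. After removing the factor $k_0=L$ from the row $n=0$, the system for $(\phi_1,\phi_{-1},\phi_0)$ has matrix
\[
M=\begin{pmatrix}
-L(W+\rmi Z)+\ep^2\chi_+&O(\ep^2)&\ep k_1\\
O(\ep^2)&-L(W-\rmi Z)+\ep^2\chi_-&\ep k_{-1}\\
\ep&\ep&-T
\end{pmatrix}+O(\ep^3),
\]
where
\[
\chi_+=\frac{k}{2\Delta}-\frac{k_1}{D_2},\qquad \chi_-=-\frac{k}{2\bar\Delta}-\frac{k_{-1}}{D_{-2}}.
\]
The determinant is even in $\ep$, and so is analytic in $\rho$:
\begin{equation}
\det M=\ell^2T(W^2+Z^2)-2\ell\rho\left[T(g_1W+g_2Z)+\Gamma_k(kZ+\ell W)\right]+O(\rho^2).
\label{eq:det}
\end{equation}
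Here $g_1=\frac{\rmi}{2}\Gamma_k(\chi_++\chi_-)$ and $g_2=\frac12\Gamma_k(\chi_+-\chi_-)$. At $\omega=L=\kappa=\rho=0$ we have $\Delta=-18(b+\rmi)$, so $g_1=1$ and $g_2=b$ there.

The function $L\det M$ is analytic in $(\omega,L,\kappa,\rho,\alpha,\beta)$, and its zeros in $\omega$ give the small eigenvalues, with multiplicity. At $\rho=0$ it equals $-\Pi$, where $\Pi=(\omega-Ls_0)(\omega-Ls_+)(\omega-Ls_-)$. The Weierstrass preparation theorem therefore gives
\[
L\det M=-U(\Pi+\rho\Pi_1),
\]
with $U=1+O(\rho)$ and $\Pi_1$ a polynomial of degree at most two in $\omega$.

For fixed $s$, $\det M$ vanishes at $L=0$, because the translation mode $\phi_n=nf_n$ is then a null vector. Hence $\Pi_1(Ls)$ is divisible by $L^2$. It follows that $\det M=U\ell P$, where
\begin{equation}
P=T\Phi-2\rho X,\qquad \Phi=\ell(W^2+Z^2)-2\rho(gW+Y).
\label{eq:P}
\end{equation}
The functions $g$, $Y$ and $X$ are independent of $s$ and analytic in $(\ell,\kappa,\rho,\alpha,\beta)$. We have simply written the quadratic obtained from $\Pi_1$ in the form $G=T(gW+Y)+X$.

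The cubic $P=0$ is the exact dispersion relation. For real $\ell$ the eigenvalue problem is real, so $P$ has real coefficients. The same holds for $T$, $W$ and $Z$, and hence for $g$, $Y$ and $X$.

\subsection{The coefficients}

At $\rho=0$, the quadratic $G$ agrees with the square bracket in \eqref{eq:det} at the three points $s_0,s_\pm$. These are distinct for generic parameter values, which suffices by analyticity. At $s_0$ we obtain
\[
X=\Gamma_k\left(kZ+\ell W(s_0)\right).
\]
At $s_\pm$, where $W=\mp\rmi Z$, we obtain $gW+Y=g_1W+g_2Z+\Gamma_k\ell$. Adding and subtracting these two relations gives
\[
g=1+O(|\ell|+|\kappa|),\qquad Y=\Gamma_k\ell+\left(b+O(|\ell|+|\kappa|)\right)Z.
\]
At $\kappa=\rho=0$, the definitions give $Z=4a\ell-12\ell^2+O(\ell^3)$ and $W(s_0)=-v+3\ell+O(\ell^2)$. Thus $X=\Gamma[(4a-v)\ell-9\ell^2]+O(\ell^3)$ there.

We also need the term of order $\rho$ in $X$. It follows from the standard calculation of modulation speeds~\cite{FST,NR}. With $k$-derivatives taken at fixed $r$, set $V=\partial_k(kc)$ and $H=\frac12(f^2)_0$, and try
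\[
\phi_n=nf_n+L\,\partial_kf_n\quad(n\ne0),\qquad \phi_0=L(s-V)/k.
\]
For $n\neq0$,
\[
D_n=m(nk)-c+L\left[m'(nk)+\frac{c-s}{nk}\right]+O(L^2).
\]
Equation \eqref{eq:prof} and its $k$-derivative then show that $D_n\phi_n+(f\phi)_n=O(L^2)$. For $n=0$ the residual is $L[\partial_kH-s(s-V)/k]+O(L^2)$. So $\det M=O(L^2)$ whenever $s(s-V)=k\partial_kH$. The two roots of this equation are generically distinct, and therefore $G=g\,[s(s-V)-k\partial_kH]$ at $\ell=0$. Since $H=\Gamma_k\rho+O(\rho^2)$ and $\partial_k\rho=-8\kappa+O(\kappa^2)$,
\[
X|_{\ell=0}=-gk\,\partial_kH=\Gamma(8\kappa-\gamma\rho)+O(\kappa^2+\rho^2).
\]

Now write each function as $F=F_e+\ell F_o$, where $F_e$ and $F_o$ are real analytic functions of $y=L^2=-\ell^2$. Set $z=T_e$ and $w=W_e$, and let
\[
\eta=|\kappa|+\rho+y,\qquad \zeta=\kappa^2+\rho+y.
\]
Our results so far are
\begin{equation}
\begin{aligned}
T&=z+\ell(1+O(\eta)),\qquad z=s+O(y),\\
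W&=w+\ell(4+O(\eta)),\qquad w=s-v+O(\eta),\\
Z&=8\kappa+O(\zeta)+\ell(4a+O(\eta)),\\
g&=1+O(\eta)+\ell\,O(1),\\
Y&=8b\kappa+O(\zeta)+\ell(\Gamma+4ab+O(\eta)),\\
X&=\Gamma(8\kappa-\gamma\rho+9y)+O(\eta^2)+\ell\left(\Gamma(4a-v)+O(\eta)\right).
\end{aligned}
\label{eq:coef}
\end{equation}
The error terms are real and independent of $s$. Substitution in \eqref{eq:P} gives $P=\ell\cB-\cA$, where
\begin{equation}
\cB=z\Phi_o+T_o\Phi_e-2\rho X_o,\qquad \cA=-z\Phi_e+yT_o\Phi_o+2\rho X_e,
\label{eq:AB}
\end{equation}
and
\begin{equation}
\begin{aligned}
-\Phi_e&=(8y+2\rho)\left[(1+O(\eta))w+O(\zeta)\right]+16\kappa(4ay+b\rho),\\
\Phi_o&=w^2+64\kappa^2-16(1+a^2)y-2\rho(4+\Gamma+4ab)+O(\eta\zeta+\rho|w|).
\end{aligned}
\label{eq:Phi}
\end{equation}
As polynomials in $s$, $\cB$ is a real monic cubic and $\cA$ is a real quadratic with positive leading coefficient.

\subsection{Stability criterion and general bounds}

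We apply the Hermite--Biehler theorem~\cite{RS} to $P/\ell=\cB+\rmi\cA/L$. It states that, for $L>0$, all three zeros have $\Im s<0$ if and only if the zeros $s_j$ of $\cB$ and $s^\pm$ of $\cA$ are real and \emph{interlace strictly}:
\[
s_1<s^-<s_2<s^+<s_3.
\]
(Such conditions are familiar from wave hierarchies~\cite{Whi} and from the Kuramoto--Sivashinsky equation near its Korteweg--de Vries limit~\cite{JNRZ}.) Given that the relevant zeros are real and simple, strict interlacing is equivalent to either of the tests
\begin{equation}
\cA(s_1)>0>\cA(s_2),\ \ \cA(s_3)>0;\qquad\text{or}\qquad \cB(s^-)>0>\cB(s^+).
\label{eq:test}
\end{equation}

Taking limits in the theorem shows that, for a weakly stable wave, the zeros are real and \emph{interlace weakly} (with equalities allowed) for every $y\in[0,L_0^2]$.

Conversely, strict interlacing on $[0,L_0^2]$ implies stability. Only $L\to0$ needs comment. At $L=0$ the eigenvalues are $0$, $0$ and $-2\rho g<0$. For small $L$ the first two satisfy
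\[
\Re\sigma=L^2\,\cB(s^\pm)/\cA'(s^\pm)+O(L^3),
\]
and the coefficient of $L^2$ is negative by \eqref{eq:test}.

Two general bounds will limit the cases to be considered. The first is that strict interlacing always holds for $C\vartheta\le L\le L_0$, where $C$ is a large constant and
\begin{equation}
\vartheta=|\kappa|+\rho^{1/2}+(\rho h)^{1/3}+(\rho|\kappa|)^{1/4}.
\label{eq:short}
\end{equation}
Indeed, for such $L$ and for $\Im s\ge0$, \eqref{eq:coef} gives $|T|\ge L/2$, $\Im(W\pm\rmi Z)\ge3L$ and $|Y|\lesssim L$. Let $N=\max|W\pm\rmi Z|$, so that $N\ge|W|$ and $N\ge3L$. Then $|\Phi|\ge3L^2N-O(\rho N)\ge6L^3$, and so $|T\Phi|\ge3L^4$. On the other hand $\rho|X|\lesssim\rho(|\kappa|+\rho+L^2+hL)\lesssim L^4/C^2$. Hence $P\ne0$.

The second is that every weakly stable wave satisfies
\begin{equation}
|\kappa|\lesssim v^2+\rho,\qquad \rho h\lesssim(v+\sqrt\rho)^3.
\label{eq:apriori}
\end{equation}
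To see this, take $y=0$ and put $S=v+|\kappa|+\sqrt\rho$. Then
\[
\cB=s^3+O(S)s^2+O(S^2)s-8\Gamma a\rho+O(S^3).
\]
The zeros are real and the sum of their squares is $O(S^2)$, so each is $O(S)$. Their product gives $\rho h\lesssim S^3$. The zeros of $\cA$ lie between them, so their product $X_e/g_e$ is $O(S^2)$. This gives $|\kappa|\lesssim v^2+\kappa^2+\rho$, and \eqref{eq:apriori} follows because $\kappa\to0$.

\section{Secondary stability of traveling waves: $rh\ll|v|^3$}\label{sec:strong}

We call the dispersion \emph{strong} when $rh/|v|^3\to0$. This includes every fixed $(\alpha,\beta)$ with $v\ne0$. Put $\Lambda=h/|v|\ge1$. Then $r\Lambda=o(v^2)$, $v^2\Lambda\lesssim1$ and $|\nu|\lesssim\Lambda$. Fix $\delta\in(0,1)$.

Suppose that $\kappa=o(v)$, as \eqref{eq:apriori} guarantees for a weakly stable wave, and that $y=o(v^2)$. Then $\eta=o(v)$ and $v^{-3}\cB(v\tau)\to\tau(\tau-1)^2$. So $\cB$ has one real zero $s_1=o(v)$, and a pair of zeros with $w=o(v)$.

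When $w=o(v)$ we have $z=v(1+o(1))$, $\Phi_e/z=o(y+\rho)$ and $X_o/z=4ad-\Gamma+o(\Lambda)$. Therefore
\begin{equation}
\cB/z=w^2+64\kappa^2-R+o(\kappa^2+y+\rho\Lambda),\qquad R=16(1+a^2)y+8\nu\rho.
\label{eq:Bpair}
\end{equation}

Take $y=0$. If $\nu\le-\delta\Lambda$, the pair is not real and the wave is unstable. From now on let $\nu\ge\delta\Lambda$. For a weakly stable wave, \eqref{eq:Bpair} gives $w^2+\kappa^2\lesssim\rho\Lambda$ at the pair. The zero $s^+$ of $\cA$ lies between them, and there $2\rho X_e=z\Phi_e$. Hence $|\kappa|\lesssim\rho+v\sqrt{\rho\Lambda}$, that is,
\begin{equation}
|\kappa|\lesssim v\sqrt{\rho\Lambda}.
\label{eq:star}
\end{equation}

We may therefore restrict attention to waves satisfying \eqref{eq:star}. For these, $\rho=(r-4\kappa^2)(1+o(1))\asymp r$, $\kappa=o(v^2)$ and $\vartheta=o(v)$. By \eqref{eq:short}, only $y=o(v^2)$ need be examined.

Consider first the pair. We have $R\asymp y+\rho\Lambda=o(v^2)$, $\zeta\lesssim R$ and $d\kappa=O(\sqrt R)$. For $w=O(\sqrt R)$ we have $\Phi_o=O(R)$, and \eqref{eq:AB} gives
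\begin{equation}
\frac{\cA}{z(8y+2\rho)}=w+8\kappa\,\frac{a\xi+b+d}{1+\xi}+o(\sqrt R),\qquad \xi=\frac{4y}{\rho}.
\label{eq:Apair}
\end{equation}
By \eqref{eq:Bpair}, the pair lies at $w=\pm(R-64\kappa^2)^{1/2}+o(\sqrt R)$. We need it to be real and to enclose the zero of \eqref{eq:Apair}. This happens if $16\kappa^2\psi(\xi)/\rho$ stays below $1$ by a fixed margin, and it fails, even weakly, if this quantity stays above $1$ by a fixed margin. Here
\[
\psi(\xi)=\frac{(1+\xi)^2+(a\xi+b+d)^2}{(1+\xi)^2\left[2\nu+(1+a^2)\xi\right]}
=\frac{\xi}{(1+\xi)^2}+\frac{1+(b+d)^2}{(1+\xi)^2\left[2\nu+(1+a^2)\xi\right]}.
\]
This is the plane-wave criterion of the complex Ginzburg--Landau equation~\cite{SD,MV}. Both terms on the right decrease for $\xi\ge1$. So the condition for all $y$ becomes $4\kappa^2<q_*^2r$, where
\begin{equation}
q_*=\Big(1+4\max_{0\le\xi\le1}\psi(\xi)\Big)^{-1/2}.
\label{eq:qstar}
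\end{equation}
Since $\psi(0)\le\max\psi\le\psi(0)+\frac14$ and $1+(b+d)^2\asymp v^{-2}$, we have $q_*\asymp v\sqrt\Lambda$.

The remaining condition is $\cA(s_1)>0$. At $s_1$ we have $\Phi_o=v^2(1+o(1))$ and $\Phi_e=(8y+2\rho)v(1+o(1))$. Eliminating $z$ by means of $\cB(s_1)=0$ gives
\[
\cA(s_1)=yT_o\Phi_o+(T_o\Phi_e-2\rho X_o)\Phi_e/\Phi_o+2\rho X_e.
\]
The terms of order $y^2$ and $y\rho\Lambda$ are $o(yv^2)$, so
\begin{equation}
\cA(s_1)=yv^2(1+o(1))+16\Gamma\rho\left[\kappa-K\rho+o(|\kappa|+\rho\Lambda)\right].
\label{eq:mean}
\end{equation}
Using $4a-v=-5\beta$ and \eqref{eq:gamma}, the constant is
\begin{equation}
K=\frac{4a-v}{4v}+\frac\gamma8-\frac1{4\Gamma}
=\frac{155+10\beta(5\beta-\alpha)}{4\left[36+(\alpha-5\beta)^2\right]}-\frac16-\frac{5\beta}{4(3\alpha-5\beta)}.
\label{eq:K}
\end{equation}

Note that $|K|\lesssim\Lambda$. If $|\kappa|\gg r\Lambda$, the square bracket in \eqref{eq:mean} has the sign of $\kappa$. If $|\kappa|\lesssim r\Lambda$, then $\rho/r\to1$. In both cases the bracket has the sign of $\kappa-Kr$, provided that $|\kappa-Kr|\ge\delta\Lambda r$. A positive bracket gives $\cA(s_1)>0$ for all the relevant $y$. A negative one violates weak interlacing at $y=0$.

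Finally, $r\Lambda=o(q_*\sqrt r)$. So the waves in the interval \eqref{eq:band} below have $|\kappa|\le\frac12(1-\delta)q_*\sqrt r$, and they do satisfy \eqref{eq:star}. We have proved the following.

\begin{theorem}\label{th:strong}
Let $rh/|v|^3\to0$, and fix $\delta\in(0,1)$. If $\nu\le-\delta\Lambda$, all waves are unstable. If $\nu\ge\delta\Lambda$, the waves with
\begin{equation}
(K+\delta\Lambda)r\le k-1\le\tfrac12(1-\delta)q_*\sqrt r
\label{eq:band}
\end{equation}
are stable, and those with $k-1\le(K-\delta\Lambda)r$ or $k-1\ge\frac12(1+\delta)q_*\sqrt r$ are unstable.
\end{theorem}

In particular, for fixed $(\alpha,\beta)$ with $v\neq0$ and $\nu>0$, the edges of the stable band are
\[
k_-=1+Kr+o(r),\qquad k_+=1+\tfrac12q_*\sqrt r+o(\sqrt r).
\]
The theorem confirms the role of the sign of $\nu$ found in~\cite{SMC}, but it corrects the band in two ways.

First, the left half of the band is unstable. For fixed $(\alpha,\beta)$, take $k=1+\frac12q\sqrt r$ with $-q_*<q<0$. By \eqref{eq:mean}, the growing disturbances are those with
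\begin{equation}
0<L^2<\left(1+o(1)\right)\frac{8\Gamma|q|(1-q^2)}{v^2}\,r^{3/2}.
\label{eq:Lc}
\end{equation}
They are much longer than the Ginzburg--Landau scale $r^{-1/2}$. For $\beta=0$ we have $\nu=10+\alpha^2/8$ and $K=155/(144+4\alpha^2)-1/6$. Thus even the wave with $k=1$ is unstable at onset when $\beta=0$ and $0<|\alpha|\le14$.

The narrowness of \eqref{eq:Lc} may explain why the computations in~\cite{SMC} show a symmetric band at very small $r$. For $\alpha=5$, $\beta=0$ and $r=10^{-4}$, the leading-order formula gives $L<10^{-3}$, which is below the spacing of 300 evenly spaced Bloch wavenumbers.

Second, the constant of~\cite{SMC} is $q_c=(1+4\psi(0))^{-1/2}$. We have $q_*<q_c$ whenever $\psi'(0)>0$, that is, whenever
\[
4\nu^2>\left[1+(b+d)^2\right](1+a^2+4\nu).
\]
An example is $\alpha=12$, $\beta=0$, for which $a=9$, $b+d=3$ and $\nu=28$.

\section{Secondary stability of traveling waves: $rh\asymp|v|^3$, $|v|\ll h$}\label{sec:int}

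We next approach the line $v=0$, in the \emph{intermediate} scaling
\[
\frac vh\to0,\qquad \mu=\frac{8\Gamma ar}{v^3},\qquad \hat\kappa=\frac{8\Gamma(k-1)}{v^2},
\]
where $\mu$ has a finite, nonzero limit. Then $v\to0$ and $r=o(v^2)$. By \eqref{eq:apriori}, the wave is unstable if $|\hat\kappa|\to\infty$. So we suppose that $a$, $\mu$ and $\hat\kappa$ all converge, and use the same letters for their limits.

Now $\rho/r\to1$ and $\vartheta\lesssim v$, so we need only consider bounded $\hat y=y/v^2$. We may assume that $\hat y$ and $p=y/(y+2\rho)$ converge. If $\hat y>0$ in the limit then $p=1$; if $\hat y=0$ then $p$ can be any number in $[0,1]$. With $s=v\tau$ and $E=16(1+a^2)$, equations \eqref{eq:AB} and \eqref{eq:Phi} give
\begin{align*}
\frac{\cB}{v^3}&\to\cB_*=\tau\left[(\tau-1)^2-E\hat y\right]-8\hat y(\tau-1)-\mu,\\
\frac{\cA}{(y+2\rho)v^2}&\to p\,\cA_1+(1-p)\,\cA_0,
\end{align*}
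where
\[
\cA_1=(\tau-1)(9\tau-1)-E\hat y,\qquad \cA_0=\tau(\tau-1)+\hat\kappa.
\]
Strict interlacing of the limits implies strict interlacing for late members of the sequence. Weak interlacing passes to the limit.

Take $p=1$. As $\hat y$ ranges over $[0,\infty)$, the zeros $\tau^-$ and $\tau^+$ of $\cA_1$ cover $(-\infty,\frac19]$ and $[1,\infty)$. At either zero, $\cB_*=8(1-\tau)(\tau^2+\hat y)-\mu=F(\tau)-\mu$, where
\[
F(\tau)=\frac{(1-\tau)\left[(1-5\tau)^2+16a^2\tau^2\right]}{2(1+a^2)}.
\]
The maximum of $F$ on $[1,\infty)$ is zero. By the second test in \eqref{eq:test}, strict interlacing holds for all $\hat y\ge0$ exactly when
\begin{equation}
0<\mu<\mu_*\equiv\min_{\tau\le1/9}F(\tau).
\label{eq:mustar}
\end{equation}
If $\mu<0$ or $\mu>\mu_*$, weak interlacing fails for some $\hat y>0$.

The function $F$ is convex for $\tau\le\frac19$, and $F'(\frac19)$ has the sign of $5a^2-7$. So
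\[
\mu_*=F(\tfrac19)=\frac{64}{729}\qquad\text{if } a^2\le\frac75.
\]
For larger $a^2$, $\mu_*$ is the value of $F$ at the smaller root of $3J\tau^2-2(J+10)\tau+11=0$, where $J=25+16a^2$.

Now assume \eqref{eq:mustar}, and take $\hat y=0$ and $p=0$. Since $\mu<4/27$, the equation
\begin{equation}
\tau(1-\tau)^2=\mu
\label{eq:tau}
\end{equation}
has roots $0<\tau_1<\tau_2<1<\tau_3$. The first test in \eqref{eq:test} becomes
\begin{equation}
\tau_1(1-\tau_1)<\hat\kappa<\tau_2(1-\tau_2),
\label{eq:intband}
\end{equation}
the condition at $\tau_3$ being then automatic. This interval is not empty, because $\tau_j(1-\tau_j)=\mu/(1-\tau_j)$.

When \eqref{eq:mustar} and \eqref{eq:intband} both hold, $\cA_0$ and $\cA_1$ have the required signs at $\tau_1,\tau_2,\tau_3$. So does every convex combination of them. This covers all values of $p$, and proves the next result.

\begin{theorem}\label{th:int}
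In the intermediate scaling, the wave is stable if $0<\mu<\mu_*$ and \eqref{eq:intband} holds. It is unstable if $\mu<0$, if $\mu>\mu_*$, or if $0<\mu<\mu_*$ and $\hat\kappa$ lies outside the closure of the interval \eqref{eq:intband}.
\end{theorem}

Near a point of the line $v=0$ with $\beta\ne0$, we have $a\to-5\beta/4$. Stable waves therefore occur only on the side $v\beta<0$, and the balloon ends at
\begin{equation}
r\sim\frac{\mu_*\,|3\alpha-5\beta|^3}{10|\beta|\,(36+100\beta^2/9)}.
\label{eq:top}
\end{equation}
Its top is flat: the band \eqref{eq:intband} still has positive width at $\mu=\mu_*$, and in this scaling all of it loses stability at once.

\section{Secondary stability of traveling waves: $\alpha,\beta=O(r^{1/2})$}\label{sec:weak}

\subsection{The limiting criterion}

For \emph{weak} dispersion, $h=O(\sqrt r)$, we put $v'=v/\sqrt r$, $\beta'=\beta/\sqrt r$ and $\kappa'=\kappa/r$. By \eqref{eq:apriori}, the wave is unstable if $|\kappa'|\to\infty$, so we suppose that all three converge. Then $\rho/r\to1$, $\vartheta\lesssim\sqrt r$, $\Gamma\to36$ and $\gamma\to22/3$.

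Measure $s$ in units of $\sqrt r$ and $y$ in units of $r$. By \eqref{eq:AB} and \eqref{eq:Phi}, $\cB/r^{3/2}$ and $\cA/r^2$ converge, uniformly for bounded $y$, to
\begin{equation}
\begin{aligned}
\cB_w&=s(s-v')^2-8y(3s-v')-82s+2v'+360\beta',\\
\cA_w&=(9y+2)s^2-(10y+2)v's+yv'^2-16y^2+568y+Q,
\end{aligned}
\label{eq:weak}
\end{equation}
where $Q=576\kappa'-528$. Larger $y$ are covered by \eqref{eq:short}. This gives the following.

\begin{theorem}\label{th:weak}
In the weak scaling, the wave is stable if the zeros of $\cA_w$ and $\cB_w$ are real and interlace strictly for every $y\ge0$. It is unstable if weak interlacing fails for some $y\ge0$.
\end{theorem}

The equation $\ell\cB_w=\cA_w$, with $\sigma=-\ell s$, is exactly the dispersion relation derived formally in Sec.~VI of~\cite{SMC}. Theorem~\ref{th:weak} justifies it and shows that no other disturbances matter. The agreement is also an independent check on \eqref{eq:coef}. As a further check, \eqref{eq:K} gives $K\to131/144$ for $\beta=0$ and $\alpha\to0$, which is the limiting left edge found in that section.

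\subsection{A bound on the height of the balloon}

Suppose that the zeros of \eqref{eq:weak} interlace weakly for all $y\ge0$. At $y=0$ the coefficients of $\cB_w$ give
\[
\sum_j(s_j-v'/2)^2=164+3v'^2/4.
\]
So $(s_j-v'/2)^2\le82+3v'^2/8$ for $j=1$ or $j=3$. At that zero, $\cA_w=2(s_j-v'/2)^2-v'^2/2+Q\ge0$, and hence
\[
Q\ge-164-v'^2/4.
\]
At $y=3$, $\cA_w=29s^2-32v's+3v'^2+1560+Q$ must have real zeros, and hence
\[
Q\le169v'^2/29-1560.
\]
Together these give $705v'^2/116\ge1396$, so that $v'^2>229$, whatever the value of $\beta'$.

Now take any sequence of weakly stable waves with $v^2\le225r$. By \eqref{eq:apriori}, $\kappa=O(r)$, so $\rho/r\to1$, and then $h=O(\sqrt r)$. The sequence is therefore in the weak scaling with $v'^2\le225$, which is impossible.

Weakly stable waves thus have $r<v^2/225$. Then \eqref{eq:apriori} gives $\rho h\lesssim v^3$ and $\kappa^2h\lesssim v^4$, so that $rh\lesssim v^3$. We conclude as follows.

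\begin{theorem}\label{th:bound}
For each bounded set of $(\alpha,\beta)$ there are constants $r_0,C>0$ such that, for $0<r<r_0$, every wave is unstable unless
\[
r<\frac{(3\alpha-5\beta)^2}{225}\qquad\text{and}\qquad rh\le C|3\alpha-5\beta|^3.
\]
\end{theorem}

In particular, all waves are unstable at onset on the whole line $3\alpha=5\beta$. At $\alpha=\beta=0$ this proves the formal result of Tribelsky and Velarde~\cite{TV}. The constant $225$ cannot be far from optimal, since the threshold $r\approx(\alpha/5.7)^2$ reported in~\cite{SMC} for $\beta=0$ corresponds to about $292$.

Theorem~\ref{th:bound} also shows that our three scalings are exhaustive. Along any sequence of weakly stable waves, $rh/|v|^3$ is bounded. If it tends to zero, the dispersion is strong. If it has a positive limit, then along a subsequence either $v/h\to0$, which is the intermediate scaling, or $|v|\asymp h\asymp\sqrt r$, which is the weak one.

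\section{Conclusions}\label{sec:conc}

We have reduced the stability of small traveling waves of \eqref{eq:nik} to the interlacing of the zeros of two real polynomials, and have analyzed this condition in every scaling that admits stable waves.

For fixed $(\alpha,\beta)$ off the curve $\nu=0$, stable waves exist at onset precisely when $v\ne0$ and $\nu>0$. They occupy the band $1+Kr<k<1+\frac12q_*\sqrt r$, to leading order at each edge, with $K$ and $q_*$ given by \eqref{eq:K} and \eqref{eq:qstar}. The nonlocal Ginzburg--Landau equation misses the left edge because it slaves the large-scale mode to the amplitude, and it is that mode which grows. As $v\to0$, the height of the balloon is at most of order $|v|^3/h$. Near the line $v=0$ with $\beta\ne0$, it is given asymptotically by \eqref{eq:top}.

Some questions remain open. With strong dispersion, the case $\nu=o(\Lambda)$, which includes the Benjamin--Feir curve itself, requires further terms in \eqref{eq:coef}. We have not estimated how small $r$ must be, and our results do not describe the complicated diagrams found in~\cite{SMC} at larger $r$. Finally, we have asserted nonlinear stability only in periodic domains. On the whole line, our stable waves satisfy the spectral hypotheses of Barker \emph{et al.}~\cite{BJNRZ}. Those authors prove nonlinear stability for fourth-order equations and indicate that their argument extends to higher order; we have not carried out that extension.

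\end{document}
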